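\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dickson polynomials and local cohomology]{A short proof that powers of Dickson polynomials annihilate local cohomology of invariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S = \F_q[V]^G$, where $V$ has dimension $d$ over $\F_q$ and $G \subseteq GL(V)$. Puthenpurakal proved that if $I$ is a homogeneous ideal of $S$ and the annihilator of $H^i_I(S)$ has codimension $g$, then its radical contains the Dickson polynomials $\db_{d,0}, \ldots, \db_{d,g-1}$. We give a one page proof, valid for every ideal $I$. It rests on an automorphism of a truncated polynomial ring and on counting the roots of a polynomial in one variable. Neither Steenrod operators on local cohomology nor the classification of Steenrod-invariant ideals is needed.
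\end{abstract}
\maketitle

\section{Introduction}

\begin{s}\label{setup}
Fix a vector space $V$ of dimension $d$ over the finite field $\F_q$ and a subgroup $G$ of $GL(V)$. Write $R = \Sym_{\F_q}(V^*)$ and $S = R^G$. The Dickson polynomials $\db_{d,0}, \ldots, \db_{d,d-1}$, whose definition is recalled in \ref{dickson}, are fixed by $GL(V)$ and hence belong to $S$. Let $I$ be an ideal of $S$, not necessarily homogeneous, and let $H^i_I(S)$ denote local cohomology with support in $I$.
\end{s}

The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}\label{main}
(notation as in \ref{setup}). Put $J_i = \sqrt{\ann_S H^i_I(S)}$. If $\dim S/J_i = d-g$, then $J_i$ contains $\db_{d,0}, \ldots, \db_{d,g-1}$.
\end{theorem}

For homogeneous $I$ this is the main theorem of Puthenpurakal's paper \cite[1.2]{P2}. (The assumption $J_i \neq 0$ made there only excludes the vacuous case $g=0$.) The case of $\db_{d,0}$ and $I = S_+$ was treated earlier in \cite{P1}.

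\medskip
\emph{Application:}
The Landweber-Stong conjecture \cite{LS}, first proved by Bourguiba and Zarati \cite{BZ}, asserts that $\db_{d,d-1}, \ldots, \db_{d,d-r}$ is a regular sequence on $S$ whenever $r \leq \depth S$. In \cite[Section 7]{P2} it is deduced from Theorem \ref{main} by a brief local duality argument over the Dickson algebra. Combined with the proof below, that argument no longer depends on any theorem about Steenrod operators.

\begin{remark}
The proof of Theorem \ref{main} in \cite{P2} has three stages.
\begin{enumerate}[\rm (1)]
\item A category of Cartan modules is introduced. The Steenrod operators are extended to localizations of $S$, then to the \v{C}ech complex, and then to $H^i_I(S)$. An induction shows that $\ann H^i_I(S)$ is Steenrod-invariant.
\item Invariance is passed to the radical by \cite[11.2.5]{Sm}.
\item The radical is contracted to $R^{GL(V)}$. The conclusion then comes from Dickson's structure theorem and from the classification of the Steenrod-invariant prime and radical ideals of that ring, quoted from \cite[11.4.6, 11.4.7]{Sm}.
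\end{enumerate}
The sequel \cite{P3} treats modules over unstable algebras by the same route. Here stage (1) is replaced by Lemma \ref{stable}, which constructs no operators on any module. Stage (2) disappears, and stage (3) is replaced by a count of roots. The only results we quote are two basic properties of local cohomology, the Nullstellensatz, and the standard facts on primes in integral extensions.
\end{remark}

\begin{s}\emph{Technique of the proof:}
Local cohomology depends only on the radical of the supporting ideal. Its annihilator is therefore preserved by every automorphism which is the identity modulo nilpotents. We apply this to the substitution
\[
x \longmapsto x + t_0x + t_1x^q + \cdots + t_{d-g}x^{q^{d-g}} \qquad (x \in V^*).
\]
It follows at once that the zero set of $J_i$ contains, with each point, the linear span of its first $d-g+1$ Frobenius iterates. As the zero set has dimension at most $d-g$, these iterates are linearly dependent. This forces $\db_{d,0}, \ldots, \db_{d,g-1}$ to vanish at the point.
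\end{s}

\begin{remark}
Several ideas used here come from earlier work. The plan of proving an invariance property of the annihilator is Puthenpurakal's \cite{P1,P2}, and Lemma \ref{stable}, applied to the total Steenrod operation, recovers the conclusion of stage (1). The lemma is a statement about Hasse-Schmidt derivations, and is close in spirit to Lyubeznik's use of differential operators on local cohomology \cite{Ly}. The substitution above is a form of Milnor's coaction \cite{Mi}. The span of the Frobenius iterates of a point goes back to Serre's study of Steenrod-invariant ideals \cite{Se}. Our contribution is the automorphism argument, which handles all the parameters $t_j$ at once, and the resulting direct path to the Dickson polynomials.
\end{remark}

The paper is arranged as follows. Section two fixes notation and states the standard facts we use. Section three contains the lemma on annihilators, and section four the proof of Theorem \ref{main}.

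\section{Preliminaries}
All rings are commutative. Everything in this section is standard.

\medskip
\noindent\textbf{I:} \emph{Dickson polynomials.}

\begin{s}\label{dickson}
For $0 \leq j \leq d-1$, the Dickson polynomial $\db_{d,j}$ is, up to sign, the coefficient of $X^{q^j}$ in
\[
\prod_{x \in V^*}(X - x) \in R[X];
\]
see \cite[Section 8.1]{Sm}. We use nothing about these polynomials beyond this definition.
\end{s}

\noindent\textbf{II:} \emph{Local cohomology.}

\begin{s}\label{lc}
Let $I$ be an ideal of a Noetherian ring $A$.
\begin{enumerate}[\rm (a)]
\item The $A$-module $H^i_I(A)$ depends only on $\sqrt{I}$; see \cite[1.2.3]{BS}.
\item If $B$ is a Noetherian flat $A$-algebra, then $H^i_{IB}(B) \cong H^i_I(A) \otimes_A B$ as $B$-modules; see \cite[4.3.2]{BS}.
\end{enumerate}
\end{s}

\noindent\textbf{III:} \emph{Zero sets.}

\begin{s}\label{zero}
Let $k$ be an algebraic closure of $\F_q$. A basis $x_1, \ldots, x_d$ of $V^*$ gives inclusions $S \subseteq R \subseteq T = k[x_1, \ldots, x_d]$, so elements of $R$ can be evaluated on $k^d$. Since $G$ is finite and $k$ is algebraic over $\F_q$, the ring $T$ is integral over $S$. Let $\A$ be a proper ideal of $S$ and let $Z \subseteq k^d$ be its zero set.
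\begin{enumerate}[\rm (a)]
\item We have $\dim Z = \dim T/\A T \leq \dim S/\A$, because $S/\A \rt T/\A T$ is integral.
\item If $f \in S$ vanishes on $Z$, then $f \in \sqrt{\A}$. Indeed, $f \in \sqrt{\A T}$ by the Nullstellensatz, and by lying over every prime of $S$ containing $\A$ is the contraction of a prime of $T$ containing $\A T$.
\end{enumerate}
\end{s}

\section{Stability of annihilators of local cohomology}
The following lemma is the only place where local cohomology enters.

\begin{lemma}\label{stable}
Let $I$ be an ideal of a Noetherian ring $A$ and put $\A = \ann_A H^i_I(A)$. Let $\tb = t_0, \ldots, t_e$ be indeterminates, and let $\varphi \colon A \rt A[\tb]$ be a ring homomorphism such that $\varphi(a)$ has constant term $a$ for all $a \in A$. If $a \in \A$, then every coefficient of $\varphi(a)$ lies in $\A$.
\end{lemma}

\begin{proof}
Fix $n \geq 1$, and put $B = A[\tb]/(\tb)^n$ and $\n = (\tb)B$. The monomials $\tb^\alpha$ of degree less than $n$ form an $A$-basis of $B$. So \ref{lc}(b) gives
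\[
H^i_{IB}(B) \cong H^i_I(A) \otimes_A B = \bigoplus_{|\alpha| < n} H^i_I(A)\,\tb^\alpha .
\]
The annihilator of this $B$-module is $\A B$, since $\sum b_\alpha \tb^\alpha \in B$ sends $h \in H^i_I(A)$ to $\sum (b_\alpha h)\tb^\alpha$.

Let $\theta$ be the ring endomorphism of $B$ which is given by $\varphi$ on $A$ and fixes each $t_j$. The additive map $1 - \theta$ sends $\n^r$ into $\n^{r+1}$ for all $r \geq 0$. It is therefore nilpotent, and so $\theta$ is an automorphism. The ideals $IB$ and $\theta(IB)$ agree modulo the nilpotent ideal $\n$, so they have the same radical. Hence
\[
\theta(\A B) = \theta\bigl(\ann_B H^i_{IB}(B)\bigr) = \ann_B H^i_{\theta(IB)}(B) = \ann_B H^i_{IB}(B) = \A B,
\]
where the second equality is transport of structure and the third is \ref{lc}(a). Thus for $a \in \A$ the coefficients of $\varphi(a)$ in degrees less than $n$ lie in $\A$. Since $n$ was arbitrary, the lemma is proved.
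\end{proof}

\section{Proof of Theorem \ref{main}}
For $v \in k^d$, let $v^{(j)}$ be the point obtained by raising each coordinate of $v$ to the power $q^j$. A linear form $x \in V^*$ has coefficients in $\F_q$, so $x(v^{(j)}) = x(v)^{q^j}$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\A = \ann_S H^i_I(S)$. We may assume $\A \neq S$. Let $e = d-g = \dim S/\A$, and fix a point $v$ in the zero set $Z \subseteq k^d$ of $\A$. By \ref{zero}(b) it is enough to show that $\db_{d,j}(v) = 0$ for $j < g$.

Define an $\F_q$-algebra homomorphism $\varphi \colon R \rt R[t_0, \ldots, t_e]$ by
\[
\varphi(x) = x + \sum_{j=0}^{e} t_j x^{q^j} \qquad (x \in V^*).
\]
This is well defined because the right side is $\F_q$-linear in $x$. Setting $\tb = 0$ gives the identity. Letting $G$ fix the $t_j$, we see that $\varphi$ commutes with $G$, so $\varphi(S) \subseteq S[\tb]$. By Lemma \ref{stable}, for $a \in \A$ all coefficients of $\varphi(a)$ lie in $\A$, and so they vanish at $v$. Evaluating $\varphi(a)$ at $v$ and at $t_j = c_j$, we get
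\[
a\Bigl(v + \sum_{j=0}^{e} c_j v^{(j)}\Bigr) = 0 \qquad \text{for all } a \in \A \text{ and } c_0, \ldots, c_e \in k.
\]
So $Z$ contains a translate of the $k$-span of the $e+1$ vectors $v^{(0)}, \ldots, v^{(e)}$. But $\dim Z \leq e$ by \ref{zero}(a). Hence there is a relation
\[
\lambda_0 v^{(0)} + \cdots + \lambda_e v^{(e)} = 0, \qquad \text{with } \lambda_j \in k \text{ not all zero}.
\]

Applying any $x \in V^*$ to this relation shows that $x(v)$ is a root of the non-zero polynomial $\sum_{j=0}^e \lambda_j X^{q^j}$. Thus the $\F_q$-linear map $V^* \rt k$, $x \mapsto x(v)$, takes at most $q^e$ values, and its kernel has at least $q^{d-e} = q^g$ elements. Consequently
\[
X^{q^g} \quad \text{divides} \quad \prod_{x \in V^*}\bigl(X - x(v)\bigr).
\]
For $j < g$ the coefficient of $X^{q^j}$ in this product is therefore zero. By \ref{dickson} that coefficient is $\pm\db_{d,j}(v)$, which completes the proof.
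\end{proof}

\end{document}
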